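\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dR}{d_{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{\bf\large THE METHOD OF CUMULANTS IN HIGH DIMENSIONS\\ WITH APPLICATIONS}
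\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a standardised random vector in $\R^d$ and let $Z$ be Gaussian with the same, possibly singular, covariance matrix. We show that $X$ and $Z$ give nearly the same probability to every rectangle whenever the moment generating function of $X$ has no zeros in a complex $\ell_1$-ball of large radius $\Delta$ and satisfies a mild growth bound. This is the case, in particular, if the joint cumulants of $X$ satisfy the condition of Statulevi\v{c}ius. No independence, mixing or coupling is assumed. The dimension may be exponential in a power of $\Delta$. If it is polynomial in $\Delta$, the error is $\Delta^{-1+o(1)}$, and the exponent $-1$ is optimal. We give applications to local dependence, to ferromagnets in an external field at every temperature, to last passage percolation and to determinantal measures.
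\end{abstract}

\noindent\textit{Keywords:} high-dimensional central limit theorem; cumulants; Lee--Yang theorem; Hermite polynomials; last passage percolation; strongly Rayleigh measures

\section{Introduction}

Suppose that $X=(X_1,\dots,X_d)$ has dependent coordinates and that $Z$ is Gaussian with the same mean and covariance. When can $Z$ stand in for $X$ in a quantity that involves all coordinates at once? The basic instance of this question is to bound
\begin{equation}\label{dist}
 \dR(X,Z)=\sup_A\,\bigl|\PP(X\in A)-\PP(Z\in A)\bigr|,
\end{equation}
where $A$ ranges over all products of intervals. This distance controls the law of $\max_i(X_i-b_i)$, and with it simultaneous confidence regions and last passage times. We are interested in the case where $d$ may be far larger than the number of random inputs from which $X$ is built.

\citet{Rollin} showed, for smooth test functions, that Gaussian interpolation remains effective in high dimensions if the dependence can be encoded in a Stein coupling. \citet{CCK13,CCK17} combined interpolation with anti-concentration and proved that \eqref{dist} is small for sums of $n$ independent vectors, even if $d=\exp(n^c)$. For independent summands the rate $n^{-1/2}$ is now known, up to logarithms and for arbitrary covariance matrices; see \citet{AL} and \citet{CCKK}. Dependent vectors have been treated one structure at a time: time series by \citet{ZW} and \citet{CCW}, exchangeable pairs and local dependence by \citet{FK}, martingales by \citet{SS}. Such arguments change a small part of $X$ and need to know how the rest responds.

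In dimension one there is a method that needs no such information. If a standardised variable has cumulants $|\kappa_j|\le j!\,\Delta^{2-j}$ for $j\ge3$, then it is within $O(1/\Delta)$ of the normal law; see \citet{Saulis} and \citet{DJS}. Up to a logarithm, it is even enough that its generating function has no zeros in a disc of radius $\Delta$. This was shown by \citet{MS}, who sharpened results of \citet{LPRS}. These hypotheses have been verified for a great many models. The multivariate versions that we know of, such as those of \citet{Zaitsev}, \citet{GLP} and \citet{MN}, either keep $d$ fixed or lose a power of $d$.

We show that the method works in high dimensions. Assume that the $X_i$ are standardised, that $\E e^{\Delta|X_i|}\le e^B$, and that
\[
 \E e^{z\,v\cdot X}\ne0\qquad\text{for all $v\in\R^d$ with $\|v\|_1\le1$ and all complex $|z|<\Delta$.}
\]
Our main result, Theorem~\ref{main}, states that for every integer $m\ge1$,
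\begin{equation}\label{intro}
 \dR(X,Z)\le \ell^{\,Cm}\,\Delta^{-1+2^{-m}},\qquad \ell=\lceil\log(8dB\Delta)\rceil,
\end{equation}
where $C$ is an absolute constant. With $m=1$, this gives a central limit theorem as soon as $\Delta$ exceeds a fixed power of $\log(dB)$. With $m\approx\log_2\ell$, it gives the error $\Delta^{-1}\exp(C(\log\ell)^2)$. The hypothesis concerns only one-dimensional projections of $X$, so \eqref{intro} may be read as a quantitative Cram\'er--Wold theorem. Theorem~\ref{finite} is a companion result with a weaker rate, which needs only polylogarithmically many orders of cumulants.

The factor $\Delta^{-1}$ cannot be improved, even for $d=1$. We make no attempt to optimise $C$, and for independent summands the logarithmic factors of \citet{CCKK} are much better than ours. We do not know whether $\ell^C/\Delta$ is a valid bound. Nor does \eqref{intro} reach the Sherrington--Kirkpatrick model, where $\log d$ is of the same order as $\Delta$.

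Section~\ref{key} contains the key lemma, which compares $X$ and $Z$ on smoothed rectangles at a coarse resolution. In Section~\ref{zero} we pass to resolution close to $1/\Delta$ and prove \eqref{intro}. Applications follow in Section~\ref{appl}. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, and $|\cdot|$ is the Euclidean norm.

\section{The key lemma}\label{key}

The method of moments replaces a test function by a polynomial. Two things go wrong when $d$ is large. First, uniform approximation on a box requires a degree that is a power of $d$. For conjunctions of Boolean constraints, \citet{Bazzi} and \citet{Razborov} avoided this by using $L^2$-approximations and going through the constraints one at a time, and we borrow this idea. Second, a polynomial has so many coefficients that errors in the moments cannot simply be added up. The literature on moment matching (see \citet{KSV} and the references there) therefore works with moments that agree exactly, or up to extremely small errors. Our moments agree only up to errors much larger than $1/d$, and this is the difficulty that the present section has to overcome.

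For a tuple $I=(q_1,\dots,q_a)$, write $|I|=a$, $y_I=y_{q_1}\cdots y_{q_a}$ and $\partial_I=\partial_{q_1}\cdots\partial_{q_a}$.

\begin{definition}
Let $W\sim N(0,\Gamma)$ in $\R^D$, and let $\mu$ be a finite positive measure on $\R^D$. The \emph{Hermite moments} of $\mu$ are
\[
 M_I=\int\wick{y_I}\,\mu(dy),\qquad\text{where }\wick{y_I}=\E(y+iW)_I .
\]
\end{definition}

If $\mu$ is the law of $W$, then $M_I=\delta_I$, where $\delta_I=1$ for the empty tuple and $\delta_I=0$ otherwise. Our test functions are built from the logistic function $\psi(y)=1/(1+e^y)$.

\begin{lemma}\label{keylemma}
There is an absolute constant $H_0$ with the following property. Let $H\ge H_0$ be an integer, let $D\le e^H$, $\max_q\Gamma_{qq}\le H^2$ and $0\le\eps\le1$. Assume that $\mu$ has moments of order $k=2H^{15}$ and that
\begin{equation}\label{hyp}
 |M_I-\delta_I|\le\eps H^{-31|I|}\qquad\text{for all $|I|\le k$.}
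\end{equation}
Then, for any $t\in\R^D$, the function $F(y)=\prod_{q=1}^D\psi(y_q-t_q)$ satisfies
\[
 \Bigl|\int F\,d\mu-\E F(W)\Bigr|\le e^4\eps\,\E F(W)+e^{-H}.
\]
\end{lemma}

The first error term is a relative one. This will allow us to sum the estimate over a very large number of test functions.

We need some preparation. Convolving $\mu$ with $N(0,s\,\mathrm{Id})$ and replacing $\Gamma$ by $\Gamma+s\,\mathrm{Id}$ does not change the $M_I$. Letting $s\to0$ at the end, we may therefore assume that $\Gamma$ is invertible, with entries bounded by $2H^2$. All functions below are smooth, with derivatives of polynomial growth. The orthogonal projection onto the $j$th Hermite space of $L^2(W)$ is
\[
 \Pi_jf(y)=\frac1{j!}\sum_{|I|=j}\E\partial_If(W)\,\wick{y_I}.
\]
We have $\partial_I\Pi_j=\Pi_{j-|I|}\partial_I$, and $\Pi_j\cL=j\Pi_j$ for $\cL=\sum_qy_q\partial_q-\sum_{q,q'}\Gamma_{qq'}\partial_q\partial_{q'}$. Smoothness is measured by
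\[
 [f]_\rho(y)=\sum_{a\ge0}\frac{\rho^a}{a!}\sum_{|I|=a}|\partial_If(y)| .
\]
Pointwise in $y$,
\begin{equation}\label{alg}
 [fg]_\rho\le[f]_\rho[g]_\rho,\qquad \sum_q[\partial_qf]_\rho\le s^{-1}[f]_{\rho+s}\quad(s>0).
\end{equation}
Moreover, $\psi(y+z)=\psi(y)/\bigl(1+(1-\psi(y))(e^z-1)\bigr)$. Expand this in $z$ and use $1-\lambda(1-\psi)\ge\psi^\lambda$ with $\lambda=e^\rho-1$. Together with \eqref{alg}, this gives
\begin{equation}\label{logistic}
 [F]_\rho\le F^{\,2-e^\rho}\le1\qquad(\rho\le\log2),
\end{equation}
and the same holds for every partial product of $F$. For the rest of the proof, put $r=1/10$ and $J=H^5$.

\begin{lemma}\label{proj}
Under the assumptions of Lemma~\ref{keylemma}, for all $f$ and all $j\le2J$,
\[
 \|\Pi_jf\|_{L^2(\mu)}\le C\,\|[f]_r\|_{L^2(W)}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is real. Let $A_a=\frac1{a!}\bigl\|\sum_{|I|=a}|\partial_If|\bigr\|_{L^2(W)}$, so that $\sum_ar^{2a}A_a^2\le\|[f]_r\|^2_{L^2(W)}$. Every polynomial $p$ of degree at most $k$ satisfies
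\begin{equation}\label{edge}
 \int p\,d\mu=\sum_a\frac1{a!}\sum_{|I|=a}M_I\,\E\partial_Ip(W).
\end{equation}
Apply this to $p=(\Pi_jf)^2$ with $j\le k/2$. By the Leibniz rule and orthogonality, only terms with equally many derivatives on both factors survive. Thus
\[
 b_j:=\int(\Pi_jf)^2d\mu=\sum_{a=0}^jc_{a,j-a},\qquad
 c_{a,l}=\frac1{a!^2}\sum_{|I|=|I'|=a}M_{II'}\,\E\bigl[\Pi_l\partial_If\cdot\Pi_l\partial_{I'}f\bigr].
\]
For $a\le k/2$ we bound the series $c_a(t)=\sum_{l\ge0}e^{-tl}c_{a,l}$ in two ways.

For real $t\ge0$, Mehler's formula gives $\sum_le^{-tl}\E[\Pi_lg\cdot\Pi_lg']=\E[g(W)g'(W_t)]$, where $W_t$ has the same law as $W$. Hence, by \eqref{hyp},
\begin{equation}\label{real}
 |c_a(t)|\le2H^{-62a}A_a^2\qquad(t\ge0).
\end{equation}

For the second bound let $V=y+iW'$, where $y$ is distributed according to $\mu$ and $W'$ is an independent copy of $W$. Then $M_I=\int\E V_I\,d\mu$. Since $|M_I|\le2$, formula \eqref{edge} gives $\int y_q^kd\mu\le2\E(1+|W_q|)^k\le(Ck)^k$. As $D\le e^k$, H\"older's inequality yields $\int\E\|V\|_\infty^{2a}d\mu\le2(C_1k)^{2a}$ with an absolute constant $C_1$. Now $c_{a,l}$ is the integral over $V$ of $\E(\Pi_lg_V)^2$, where $g_V=\frac1{a!}\sum_{|I|=a}V_I\partial_If$. By Parseval's identity,
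\begin{equation}\label{cplx}
 \sum_l|c_{a,l}|\le2(C_1k)^{2a}A_a^2 .
\end{equation}
In particular, this bounds $c_a(t)$ on the half-plane $\Re t\ge0$.

The three lines theorem in the variable $\log t$ interpolates between \eqref{real} and \eqref{cplx}. On the ray $\arg t=-\pi/3$ it gives, for $H_0$ large,
\[
 |c_a(t)|\le2\bigl(H^{-31/3}(C_1k)^{2/3}\bigr)^{2a}A_a^2\le2r^{2a}A_a^2 .
\]
For $x\ge0$ we have $e^{-x^2}=\frac2{\sqrt\pi}\Re\int_0^\infty e^{-s^2+2ixs}ds$. Rotating the path of integration by $\pi/6$ shows that $e^{-(j/J)^2}=\Re\int e^{-tj}\chi(dt)$ for all $j\ge0$, where $\chi$ is a complex measure on that ray with total variation $\sqrt2$. Therefore
\[
 \Bigl|\sum_{a\le k/2}\sum_{l\ge0}e^{-((a+l)/J)^2}c_{a,l}\Bigr|\le2\sqrt2\sum_ar^{2a}A_a^2 .
\]
The terms with $a+l>k/2$ contribute at most $2\sum_ar^{2a}A_a^2$, by \eqref{cplx} and because $e^{-(k/2J)^2}=e^{-H^{20}}\le(r/(C_1k))^k$. The remaining terms add up to $\sum_{j\le k/2}e^{-(j/J)^2}b_j$. Since every $b_j$ is nonnegative, the claim follows.
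\end{proof}

\begin{proof}[Proof of Lemma~\ref{keylemma}]
Let $P=\Pi_0+\dots+\Pi_J$. We show that $P$ almost commutes with multiplication by a single factor of $F$.

The operator $\cD_q=\sum_{q'}\Gamma_{qq'}\partial_{q'}$ lowers the Hermite degree by one, and its adjoint $\cD_q^*=y_q-\cD_q$ raises it by one. Hence
\begin{equation}\label{comm}
 P(y_qf)-y_qPf=\Pi_J\cD_qf-\Pi_{J+1}\cD_q^*f .
\end{equation}
Let $F_q=\prod_{q'\le q}\psi(y_{q'}-t_{q'})$ and take $f=e^{iuy_q}F_{q-1}$ with $u\in\R$. By \eqref{alg} and \eqref{logistic}, $[f]_{3r}\le e^{|u|}$. So both $g=\cD_qf$ and $g=\cD_q^*f$ satisfy $[g]_{2r}\le C(\|y\|_\infty+H^2)e^{|u|}$. By \eqref{alg} with $s=r/(2H)$, every function $g$ satisfies
\[
 [\cL g]_\rho\le C(H\|y\|_\infty+H^4)\,[g]_{\rho+r/H}\qquad(\rho\le1).
\]
Iterate this $H$ times. Since $\|W\|_\infty$ has $L^{2H+2}$-norm at most $CH^2$, we obtain $\|[\cL^Hg]_r\|_{L^2(W)}\le(CH^4)^{H+1}e^{|u|}$ for our two functions $g$. Now $\Pi_jg=j^{-H}\Pi_j\cL^Hg$, so Lemma~\ref{proj} bounds the $L^2(\mu)$-norm of \eqref{comm} by
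\[
 CH^{-5H}(CH^4)^{H+1}e^{|u|}\le e^{|u|-3H}.
\]
Differentiating $e^{i(\xi-u)y_q}P(e^{iuy_q}F_{q-1})$ in $u$ and integrating from $0$ to $\xi$, we deduce
\[
 \bigl\|P(e^{i\xi y_q}F_{q-1})-e^{i\xi y_q}PF_{q-1}\bigr\|_{L^2(\mu)}\le|\xi|e^{|\xi|-3H}.
\]
The representation $\psi(y)=\frac12-\int_0^\infty\frac{\sin\xi y}{\sinh\pi\xi}\,d\xi$ then gives
\[
 \|PF_q-\psi(y_q-t_q)PF_{q-1}\|_{L^2(\mu)}\le Ce^{-3H}.
\]
As $0\le\psi\le1$ and $PF_0=F_0=1$, these errors only add up. Thus
\[
 \|PF-F\|_{L^2(\mu)}\le CDe^{-3H}\le Ce^{-2H}.
\]
Finally, by the definition of $\Pi_j$, \eqref{hyp} and \eqref{logistic},
\[
 \Bigl|\int PF\,d\mu-\E F(W)\Bigr|\le\eps\,\E[F]_{1/H}(W)\le\eps\,\E F(W)^{1-2/H}\le e^4\eps\bigl(\E F(W)+e^{-2H}\bigr).\qedhere
\]
\end{proof}

From now on, $X$ is centred with $\Var X_i=1$ and covariance matrix $\Sigma$, and $Z\sim N(0,\Sigma)$. Replacing $X$ by $(X,-X)$ preserves all our hypotheses and doubles $d$. So it is enough to compare the probabilities of sets $\{\Phi\le0\}$, where
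\[
 \Phi(x)=\max_{j\le d}(x_j-b_j),\qquad b\in\R^d .
\]
We use the inequality of \citet{Nazarov}, see also \citet[Lemma~A.1]{CCK17}:
\begin{equation}\label{naz}
 \PP(|\Phi(Z)|\le\eta)\le C\eta\sqrt{\log2d}\qquad(\eta>0).
\end{equation}

\begin{theorem}\label{finite}
Let $k\ge3$. Assume that $X$ has moments of order $k$, and that
$|\kappa(X_{i_1},\dots,X_{i_j})|\le k^{-4j}$ for all joint cumulants of orders $3\le j\le k$. Then
\[
 \dR(X,Z)\le Ck^{-1/15}\log^{3/2}(dk).
\]
\end{theorem}

\begin{proof}
Let $H=\lfloor(k/2)^{1/15}\rfloor$. We may assume that $H\ge\max(H_0,\log d)$, since otherwise the bound is trivial. A Hermite moment of $X$ of order $a\ge1$ is a sum of products of cumulants, taken over the partitions of $a$ indices into blocks of size at least three. It is therefore at most $a^ak^{-4a}\le k^{-3a}$ in absolute value. So Lemma~\ref{keylemma} applies to the law of $HX$ with $\eps=1/H$.

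Put $w=\log(dH)$ and $t_j=Hb_j\pm w$. The resulting functions $F(Hx)$ bound the indicator of $\{\Phi\le0\}$ from above and below, up to $1/H$. They agree with it, up to $1/H$, outside $\{|\Phi|\le2w/H\}$. Now use \eqref{naz}.
\end{proof}

\begin{remark}
Suppose that $|\kappa(X_{i_1},\dots,X_{i_j})|\le(j!)^{1+\gamma}\Delta^{2-j}$ for all $j\ge3$, with some $\gamma\ge0$. This is the general condition of \citet{Saulis}. Theorem~\ref{finite} then applies with $k=\lfloor\Delta^{1/(15+3\gamma)}\rfloor$, and gives a central limit theorem for $d\le\exp(\Delta^{c(\gamma)})$ with some $c(\gamma)>0$.
\end{remark}

\section{Zero-free generating functions}\label{zero}

Throughout this section we assume that, for some $\Delta,B\ge1$,
\begin{equation}\label{ZF}
\begin{gathered}
 \E e^{\Delta|X_i|}\le e^B\quad\text{for all $i$,}\\
 \E e^{z\,v\cdot X}\ne0\quad\text{for all $v\in\R^d$ with $\|v\|_1\le1$ and all $z\in\mathbb C$ with $|z|<\Delta$.}
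\end{gathered}
\end{equation}
We write $\ell=\lceil\log(8dB\Delta)\rceil$.

\begin{theorem}\label{main}
Let $X$ be a centred random vector in $\R^d$ with unit variances that satisfies \eqref{ZF}, and let $Z\sim N(0,\Cov X)$. Then, for every integer $m\ge1$,
\[
 \dR(X,Z)\le\ell^{\,Cm}\Delta^{-1+2^{-m}}.
\]
In particular, $\dR(X,Z)\le\Delta^{-1}\exp(C(\log\ell)^2)$.
\end{theorem}

\begin{remark}
If $|\kappa(X_{i_1},\dots,X_{i_j})|\le j!\,(2\Delta)^{2-j}$ for all $j\ge3$, then the cumulant series of $v\cdot X$ converges for $|z|<2\Delta$, and \eqref{ZF} holds with $B=3\Delta^2$. A normalised sum of $n$ independent signs satisfies \eqref{ZF} with $\Delta=\sqrt n$ and $B=n$, and has atoms of size $c/\sqrt n$. So the exponent $-1$ is optimal.
\end{remark}

Lemma~\ref{keylemma} resolves each coordinate only to within a fraction of its standard deviation. To do better, we condition on a few coordinates, chosen so that the constraints which still matter have small conditional variance. We then repeat this on smaller and smaller scales. The next two subsections show that the key lemma survives such conditioning, and the third shows that a few coordinates are enough.

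\subsection{Cumulants relative to the variance}

Linear combinations of the $X_i$ may have very small variance. We need to know that their cumulants are then small too. The one-dimensional part of the following proof adapts arguments of \citet{MS} and \citet{EF}.

\begin{lemma}\label{rel}
Let $\Delta'=c\Delta/\ell$, with $c$ small enough. For all $\zeta\in\mathbb C^d$ with $\|\zeta\|_1\le\Delta'$,
\[
 \E e^{\zeta\cdot X}=\exp\bigl(\tfrac12\zeta^T\Sigma\zeta+K(\zeta)\bigr),\qquad
 |K(\zeta)|\le\frac{\|\zeta\|_1}{\Delta'}\bigl(\bar\zeta^T\Sigma\zeta+1\bigr).
\]
\end{lemma}

\begin{proof}
Fix a real $v$ with $\|v\|_1=1$. On the unit disc let $f(z)=\log\E e^{\Delta z\,v\cdot X}=\sum_{j\ge2}a_jz^j$ and $u=\Re f$. By convexity $u\le B$, so the Borel--Carath\'eodory inequality gives $|a_j|\le2B$. Also $u(x+iy)\le u(x)$.

Let $\rho=1/(8\ell)$ and $0<h\le\rho$. On the rectangle $|x|\le\frac12$, $0\le y\le h$, consider the harmonic function $u(x+iy)-u(x+i(2h-y))$. It is nonnegative on the bottom, zero on the top, and at least $-CB(h-y)$ on the sides. By the minimum principle it is at least
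\[
 -CBh\,\frac{\cosh(\pi x/2h)}{\cosh(\pi/4h)}\,\sin\frac{\pi(h-y)}{2h}.
\]
Divide by $h-y$ and let $y\uparrow h$. For $|x|\le\frac14$ we obtain
\[
 \Im f'(x+ih)=-u_y(x+ih)\ge-CBe^{-\pi\ell}\ge-C\rho .
\]
Thus $g(\theta)=\Im f'(\rho e^{i\theta})=\sum_jja_j\rho^{j-1}\sin((j-1)\theta)$ satisfies $|g|\le g+C\rho$ on $[0,\pi]$. Using $|\sin n\theta|\le n\sin\theta$, we find
\[
 j|a_j|\rho^{j-1}\le\frac{2(j-1)}\pi\int_0^\pi(g(\theta)+C\rho)\sin\theta\,d\theta\le(j-1)(2a_2+C)\rho .
\]
By homogeneity, the polynomials $p_j(v)=\kappa_j(v\cdot X)/j!$ therefore satisfy
\[
 |p_j(v)|\le C\Bigl(\frac{\|v\|_1}{\rho\Delta}\Bigr)^{j-2}\bigl(v^T\Sigma v+\|v\|_1^2\Delta^{-2}\bigr)\qquad\text{for all $v\in\R^d$.}
\]
For complex $\zeta$, the number $2^{-j}p_j(\zeta)$ is a Fourier coefficient of $\theta\mapsto p_j(\Re(e^{-i\theta}\zeta))$. So the same bound holds for $p_j(\zeta)$, with $\bar\zeta^T\Sigma\zeta$ in place of $v^T\Sigma v$ and an extra factor $2^j$. Summing over $j\ge3$ bounds $K=\sum_{j\ge3}p_j$. The formula for $\E e^{\zeta\cdot X}$ follows by analytic continuation.
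\end{proof}

\subsection{Conditioning on a few coordinates}

We enlarge $H_0$ below when necessary.

\begin{lemma}\label{local}
Let $H\ge\max(H_0,\ell)$ be an integer, and let $0<\sigma\le1$ satisfy $\Delta\sigma\ge H^{160}$. Let $S\subset\{1,\dots,d\}$ with $|S|\le H$, and let
\[
 F(x)=\prod_{q=1}^D\psi(\lambda_qx_{j_q}-t_q),\qquad D\le e^H,\quad|\lambda_q|\le H/\sigma .
\]
Assume that for each $q$ there is $c_q\in\R^S$ with $|c_q|\le3$ and
\[
 \lambda_q^2\bigl(\Var(X_{j_q}-c_q\cdot X_S)+\sigma^2|c_q|^2\bigr)\le H^2 .
\]
Then
\[
 |\E F(X)-\E F(Z)|\le\frac{H^{160}}{\Delta\sigma}\,\E F(Z)+Ce^{-H}.
\]
\end{lemma}

\begin{proof}
We may assume that $p=|S|\ge1$. Let $G$ be standard Gaussian in $\R^S$ and independent of $X$, and let $\varphi$ be its density. Put $O=X_S+\sigma G$, $Q=(\Cov O)^{-1}$ and $U=Q^{1/2}O$. Then $\Cov U=\mathrm{Id}$ and $\|Q^{1/2}\|\le1/\sigma$.

Let $Y_q$ be $\lambda_q(X_{j_q}-c_q\cdot O)$ minus its linear regression on $U$. The regression coefficients have Euclidean norm at most $H$. Hence $Y$ is uncorrelated with $U$, its covariance matrix $\Gamma$ has $\Gamma_{qq}\le H^2$, and the coefficients of $X$ in $Y_q$ have $\ell_1$-norm at most $5H^{3/2}/\sigma$. Moreover, $F(X)=F_U(Y)$, where each $F_u$ is a product as in Lemma~\ref{keylemma}.

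Let $\mu_u$ be the conditional law of $Y$ given $U=u$, multiplied by the ratio of the density of $U$ at $u$ to $\varphi(u)$. Because of $G$, Bayes' formula gives a version that is continuous in $u$. With $W\sim N(0,\Gamma)$,
\begin{equation}\label{disint}
 \E F(X)=\int\varphi(u)\int F_u\,d\mu_u\,du,\qquad\E F(Z)=\int\varphi(u)\,\E F_u(W)\,du .
\end{equation}

Fix $u\in\R^S$ with $|u|\le H^2$ and $z\in\mathbb C^D$ with $\|z\|_1\le H^{47}$, and put $\nu=H^{49}$. For $\xi\in\R^S$, write $\theta=Q^{1/2}\xi$ and
\[
 z\cdot Y+(u+i\xi)\cdot U=(\zeta_0+i\theta)\cdot X+(h_0+i\sigma\theta)\cdot G,
\]
where $\zeta_0$ and $h_0$ do not depend on $\xi$. We have
\[
 \bar\zeta_0^T\Sigma\zeta_0+|h_0|^2\le\nu^2,\qquad\|\zeta_0\|_1\le\nu/\sigma,\qquad\theta^T\Sigma\theta+\sigma^2|\theta|^2=|\xi|^2 .
\]
Fourier inversion in $U$ gives
\begin{align*}
 M(z)&:=e^{-z^T\Gamma z/2}\int e^{z\cdot y}\mu_u(dy)\\
 &\phantom{:}=(2\pi)^{-p/2}e^{-z^T\Gamma z/2-|u|^2/2}\int e^{-i\xi\cdot u}\,\E e^{z\cdot Y+(u+i\xi)\cdot U}\,d\xi .
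\end{align*}

Consider first the region $\sigma|\theta|\le H\nu$. There $\|\zeta_0+i\theta\|_1\le H^{51}/\sigma$, while $\Delta'\ge\Delta/H^2$. By Lemma~\ref{rel}, the integrand, including its prefactor, equals $\varphi(\xi)e^{K}$, where
\[
 |K|\le3\tau(\nu^2+|\xi|^2),\qquad\tau=\frac{H^{53}}{\Delta\sigma},\qquad\tau\nu^2\le H^{-9}.
\]
Hence the integral of $\varphi(\xi)|e^K-1|$ over this region is at most $C\tau\nu^2$.

On the complementary region $|\xi|>H\nu$, so $\varphi$ has mass at most $e^{-\nu^2}$ there. We bound the expectation over $X$ by $\E e^{\Re\zeta_0\cdot X}\le e^{\nu^2}$ and evaluate the one over $G$. This bounds the integrand by $\exp(C\nu^2-\sigma^2|\theta|^2/4)$. Since $d\xi\le(2H)^{p/2}d\theta$ and $\sigma\ge e^{-H}$, the integral over this region is also at most $e^{-\nu^2}\le\tau$. Altogether,
\[
 |M(z)-1|\le\eps:=\frac{CH^{151}}{\Delta\sigma}\le1\qquad\text{for }\|z\|_1\le H^{47}.
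\]

The Hermite moments of $\mu_u$ are the derivatives $\partial_IM(0)$. Use Cauchy's estimate on a polydisc whose radii are proportional to the multiplicities in $I$. For $|I|=a$ it gives $|M_I-\delta_I|\le\eps(aH^{-47})^a$, which implies \eqref{hyp}. We can thus apply Lemma~\ref{keylemma} inside \eqref{disint} for all $|u|\le H^2$. Lemma~\ref{rel} also gives $\E e^{\pm HU_i}\le e^{H^2/2+1}$. Hence $\PP(|U|>H^2)\le e^{-H}$, and the same bound holds under $\varphi$. This completes the proof.
\end{proof}

\subsection{Nearly active constraints}

A point close to the boundary of a polytope may be close to very many facets. We show that, for a Gaussian point, the normals of these facets almost lie in a space of low dimension. This plays the role that the switching lemma of \citet{Hastad} has for Boolean formulas. The change of variables in the next proof goes back to \citet{Minty}.

\begin{lemma}\label{step}
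Let $u_j\in\R^n$ and $b_j\in\R$ be indexed by a finite set $I$, with $|u_j|\le\sigma$. Let $0<\eta\le\sigma$, and let $k\ge\max(2,\log|I|,\log(\sigma/\eta))$ be an integer. Let $E$ be the set of $g\in\R^n$ such that
\begin{enumerate}
\item[(i)] $u_j\cdot g-b_j\le\eta$ for all $j\in I$;
\item[(ii)] there are $j_1,\dots,j_k$ with $u_{j_l}\cdot g-b_{j_l}\ge-\eta$, such that each $u_{j_l}$ has distance at least $\rho$ from the span of its predecessors.
\end{enumerate}
If $\rho\ge C_0k^2\sqrt{\eta\sigma}$, where $C_0\ge1$ is a suitable absolute constant, then the standard Gaussian measure of $E$ satisfies $\gamma(E)\le e^{-k}$.
\end{lemma}

\begin{proof}
Let $G$ be an $n\times(k+1)$ matrix with independent standard Gaussian entries. Put $v_j=G^Tu_j$ and $\Lambda=6\sigma\sqrt k$. The event $\Omega=\{\max_j|v_j|\le\Lambda\}$ has probability at least $1-e^{-7k}$. Let $\omega\le6$ be the volume of the unit ball of $\R^{k+1}$. The shell $T=\{1-\eta/\Lambda\le|t|\le1\}$ has volume at least $\omega\eta/\Lambda$.

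Call $t\in T$ \emph{bad} if the following three conditions hold, where $\hat t=t/|t|$. First, $\Omega$ occurs. Second, $G\hat t\in E$; let $j_1,\dots,j_k$ be the lexicographically first tuple as in (ii). Third, the projections of $v_{j_1},\dots,v_{j_k}$ onto $t^\perp$ span a parallelepiped of volume at least $(c\rho)^k$.

The vector $G\hat t$ is standard Gaussian and independent of the restriction of $G$ to $t^\perp$. Given $G\hat t\in E$, the volume in question is at least $\rho^k$ times the absolute determinant of a $k\times k$ standard Gaussian matrix. That determinant dominates, in law, a product of $k$ independent absolute Gaussians. By Markov's inequality for the moment of order $-1/2$, it exceeds $c^k$ with probability at least $1/2$ if $c$ is small. So
\begin{equation}\label{bad}
 \PP(t\text{ is bad})\ge\tfrac12\gamma(E)-e^{-7k}.
\end{equation}

Now fix $G$. If $t$ is bad, then $v_j\cdot t-b_j\le2\eta$ for all $j$, and $v_{j_l}\cdot t-b_{j_l}\ge-2\eta$ for all $l$. Let $\mathcal P(t)$ be the parallelepiped spanned by $v_{j_1},\dots,v_{j_k}$ and $\eta\hat t$. It has volume at least $\eta(c\rho)^k$, and every $v\in\mathcal P(t)$ satisfies
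\[
 |v|\le\Lambda':=(k+1)\Lambda,\qquad v\cdot(t'-t)\le4(k+1)\eta\quad\text{for all bad $t'$.}
\]
Suppose that $t+v/\Lambda'=t'+v'/\Lambda'$, where $t,t'$ are bad, $v\in\mathcal P(t)$ and $v'\in\mathcal P(t')$. Then
\[
 |t-t'|^2=(t-t')\cdot(v'-v)/\Lambda'\le8\eta/\Lambda .
\]
We compute the volume of $\{(t,v):t\text{ bad},\,v\in\mathcal P(t)\}$ in the variables $t$ and $w=t+v/\Lambda'$. Since $|w|\le2$, this gives
\[
 \vol\{t\text{ bad}\}\cdot\eta(c\rho)^k\le\omega^2(2\Lambda')^{k+1}(8\eta/\Lambda)^{(k+1)/2}.
\]
Take expectations, and use \eqref{bad} and $\sigma/\eta\le e^k$. We obtain
\[
 \tfrac12\gamma(E)-e^{-7k}\le Ck\Bigl(\frac\Lambda\eta\Bigr)^{3/2}\Bigl(\frac{Ck\sqrt{\eta\Lambda}}\rho\Bigr)^k\le\Bigl(\frac{Ck^2\sqrt{\eta\sigma}}{\rho}\Bigr)^k .
\]
For $C_0$ large the right hand side is at most $e^{-2k}$, and the claim follows.
\end{proof}

Write $Z_j=a_j\cdot g$, where the $a_j$ are unit vectors and $g$ is standard Gaussian. For $m\ge1$ put
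\[
 \alpha=C_0^2(4\ell)^{4m}\Delta^{2^{-m}}.
\]

\begin{lemma}\label{rank}
Let $1/\Delta\le\eta\le1$. With probability at least $1-2e^{-2\ell}$, either $\Phi(Z)>\eta$, or all $a_j$ with $Z_j-b_j\ge-\eta$ lie within distance $\alpha\eta$ of one subspace of dimension at most $2(4\ell)^m$.
\end{lemma}

\begin{proof}
Call $j$ \emph{active} if $Z_j-b_j\ge-\eta$. Let $k_i=(4\ell)^i$ and $n_i=k_1+\dots+k_i\le2k_i$, with $n_0=0$. Let $\rho_0=1$ and $\rho_i=C_0k_i^2\sqrt{\eta\rho_{i-1}}$. Then $\rho_m/\eta\le(C_0k_m^2)^2\eta^{-2^{-m}}\le\alpha$.

We claim that, on $\{\Phi(Z)\le\eta\}$ and outside an event of probability $\sum_{i'=1}^ie^{-k_{i'}/2}$, all active $a_j$ lie within $\rho_i$ of a space spanned by at most $n_i$ of the vectors $a_1,\dots,a_d$. This is trivial for $i=0$, and the case $i=m$ proves the lemma.

There are at most $e^{\ell n_{i-1}}\le e^{k_i/2}$ spaces $V$ spanned by at most $n_{i-1}$ of the vectors. For each of them, condition on the projection of $g$ onto $V$. Apply Lemma~\ref{step} to the components $u_j\in V^\perp$ of those $a_j$ that lie within $\rho_{i-1}$ of $V$, with $k=k_i$, $\sigma=\min(\rho_{i-1},1)$ and $\rho=\rho_i$. With probability at least $1-e^{-k_i/2}$, none of the resulting events $E$ occurs.

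In that case, start from the space $V$ given by the claim for $i-1$. Keep adding active vectors that have distance more than $\rho_i$ from the current span. This stops after fewer than $k_i$ steps, which proves the claim for $i$.
\end{proof}

\subsection{Proof of the main theorem}

We construct a randomised procedure that decides whether $\Phi(x)\le0$. We then show that its record has almost the same law for the inputs $X$ and $Z$.

Say that a set $S$ \emph{resolves $j$ at scale $\sigma$} if
\[
 \min_{c\in\R^S}\Bigl\{\Bigl|a_j-\sum_{i\in S}c_ia_i\Bigr|^2+\sigma^2|c|^2\Bigr\}\le8\sigma^2 .
\]
The minimum is the conditional variance of $Z_j$ given $(Z_i+\sigma G_i)_{i\in S}$, where the $G_i$ are independent standard Gaussians. A set resolves each of its own elements. The empty set resolves every $j$ at scale $1/2$, and no $j$ at scales $\sigma\le1/4$. Put
\[
 N=(4\ell)^{m+1},\qquad H=\bigl\lceil H_0+96\ell\alpha+8\ell^2(N+1)\bigr\rceil\le\ell^{\,Cm}\Delta^{2^{-m}},
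\]
and, for $s\ge0$,
\[
 \sigma_s=2^{-s-1},\qquad\eta_s=\sigma_{s+1}/\alpha,\qquad\lambda_s=16\ell/\eta_s=32\ell\alpha/\sigma_s .
\]
We shall prove
\begin{equation}\label{goal}
 |\PP(\Phi(X)\le0)-\PP(\Phi(Z)\le0)|\le C\ell^{3/2}H^{160}/\Delta .
\end{equation}
Since $160<2^8$, the theorem follows on replacing $m$ by $m+8$. Its last assertion is the case $m=\lceil\log_2\ell\rceil$.

Let $s_*$ be the largest $s\ge0$ with $\Delta\sigma_s\ge H^{160}$. If there is none, \eqref{goal} is trivial. Note that $s_*+1\le2\ell$, and that $\eta_s\ge1/\Delta$ for $s\le s_*$.

\medskip\noindent\emph{The procedure.}
In stage $s$, a \emph{test of $j$ against $t$} returns ``no'' with probability $\psi(\lambda_s(x_j-b_j-t))$ and ``yes'' with the complementary probability $\psi(-\lambda_s(x_j-b_j-t))$. Different tests use independent randomness. Stage $s$ starts with a set $I_s$ of indices, all of which are resolved at scale $\sigma_s$ by a set $S_s$. Initially $I_0=\{1,\dots,d\}$ and $S_0=\emptyset$.

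\begin{enumerate}
\item[(a)] Test the indices $j\in I_s$, in increasing order, against $\eta_s/2$. At the first ``yes'', stop with output \emph{out}.
\item[(b)] Put $S_{s+1}=\emptyset$ and go through $I_s$ in increasing order. If the current set $S_{s+1}$ resolves $j$ at scale $\sigma_{s+1}$, skip $j$. Otherwise test $j$ against $-\eta_s/2$. If the answer is ``no'', discard $j$. If it is ``yes'', add $j$ to $S_{s+1}$. Should $|S_{s+1}|$ exceed $N$, stop with output \emph{undecided}.
\item[(c)] If all indices have been discarded, stop with output \emph{in}. Otherwise, if $s=s_*$, stop with output \emph{undecided}. In the remaining case, let $I_{s+1}$ consist of the indices not discarded, and go to stage $s+1$.
\end{enumerate}

The \emph{record} is the sequence of answers. It determines which tests were made and what the output is. A record has length at most $4d\ell<e^{2\ell}$ and contains ``yes'' at most $2\ell(N+1)$ times. So there are at most $e^{4\ell^2(N+1)}\le e^{H/2}$ possible records.

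\medskip\noindent\emph{Correctness.}
Say that a test \emph{errs} if it returns ``yes'' although $x_j-b_j<t-\eta_s/4$, or ``no'' although $x_j-b_j>t+\eta_s/4$. Each test errs with probability at most $e^{-4\ell}$. So, for every input, no test errs with probability at least $1-e^{-2\ell}$.

In that case, every discarded index has $x_j<b_j$, and the outputs \emph{in} and \emph{out} are correct. If step (a) of stage $s$ is completed, then $\Phi(x)\le\eta_s$, and all $j\in S_{s+1}$ satisfy $x_j-b_j\ge-\eta_s$. If stage $s$ is completed without the output \emph{in}, then $S_{s+1}\ne\emptyset$, and hence $|\Phi(x)|\le\eta_s$. For the input $Z$, \eqref{naz} therefore gives
\begin{equation}\label{reach}
 \PP(\text{stage $s$ is reached})\le C\sqrt\ell\,\sigma_s\qquad(0\le s\le s_*).
\end{equation}
In the same way, the output \emph{undecided} occurs in step (c) with probability at most $C\sqrt\ell\,\sigma_{s_*}\le C\sqrt\ell\,H^{160}/\Delta$.

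Next we bound the probability of stopping in step (b), again for the input $Z$. Suppose that no test errs and that the conclusion of Lemma~\ref{rank} holds for $\eta=\eta_s$. Write $S=S_{s+1}$ and $\sigma=\sigma_{s+1}=\alpha\eta_s$. No element of $S$ is resolved by its predecessors. Factoring the determinant into conditional variances, we get
\[
 \log\det(\mathrm{Id}+\sigma^{-2}\Sigma_{SS})\ge|S|\log9 .
\]
On the other hand, the $a_j$ with $j\in S$ lie within $\sigma$ of a space of dimension at most $2(4\ell)^m$. So $\Sigma_{SS}$ is a sum of two positive semidefinite matrices. The first has rank at most $2(4\ell)^m$ and norm at most $d$, and the second has trace at most $|S|\sigma^2$. Hence
\[
 \log\det(\mathrm{Id}+\sigma^{-2}\Sigma_{SS})\le2(4\ell)^m\log(1+d\Delta^2)+|S|\le N+|S| .
\]
As $\log9>2$, it follows that $|S|\le N$. Summing the exceptional probabilities over the stages, we conclude that
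\begin{equation}\label{undec}
 \PP(\text{the output for $Z$ is \emph{undecided}})\le C\sqrt\ell\,H^{160}/\Delta .
\end{equation}

\medskip\noindent\emph{Comparison of the records.}
Fix a record that ends in stage $s$. Its probability for the input $x$ is a product $F(x)$ of logistic factors, one for each test. Let $S=S_0\cup\dots\cup S_s$ and $\sigma=\sigma_s$. A test in stage $s'\le s$ concerns an index $j$ that is resolved by $S_{s'}$ at scale $\sigma_{s'}\ge\sigma$. The minimising vector $c$ satisfies $|c|\le3$ and
\[
 \lambda_{s'}^2\bigl(\Var(X_j-c\cdot X_S)+\sigma^2|c|^2\bigr)\le8(32\ell\alpha)^2\le H^2 .
\]
Also $\lambda_{s'}\le H/\sigma$ and $|S|\le2\ell N\le H$. So Lemma~\ref{local} applies to $F$. We sum over all records and use \eqref{reach}:
\[
 \sum_{\text{records}}|\E F(X)-\E F(Z)|\le\sum_{s\le s_*}\frac{H^{160}}{\Delta\sigma_s}\,C\sqrt\ell\,\sigma_s+Ce^{-H/2}\le\frac{C\ell^{3/2}H^{160}}\Delta .
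\]
For either input, the probability of $\{\Phi\le0\}$ differs from that of the output \emph{in} by at most $e^{-2\ell}$ plus the probability of the output \emph{undecided}. Together with \eqref{undec}, this proves \eqref{goal}.\qed

\section{Applications}\label{appl}

To apply Theorem~\ref{main}, one only has to locate the zeros of a function of one variable, and for many models this was done long ago. In all statements below, $m\ge1$ is arbitrary and there is no assumption on the correlations between the coordinates.

\subsection{Local dependence}

A graph on $\{1,\dots,n\}$ is a dependency graph for $\xi_1,\dots,\xi_n$ if any two disjoint subfamilies with no edge between them are independent.

\begin{corollary}\label{depgraph}
Let $\xi_1,\dots,\xi_n$ be centred random vectors in $\R^d$ with $\|\xi_u\|_\infty\le\tau$, which have a dependency graph of maximal degree less than $r$. If $X=\sum_u\xi_u$ has unit variances, then
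\[
 \dR(X,Z)\le(\log8dn)^{Cm}(r\tau)^{1-2^{-m}}.
\]
\end{corollary}

\begin{proof}
For $\|v\|_1\le1$, the bound of \citet[Chapter~9]{FMN} gives $|\kappa_j(v\cdot X)|\le2^{j-1}j^{j-2}nr^{j-1}\tau^j$. So the cumulant series converges for $|z|<\Delta:=1/(2er\tau)$. We may assume $\Delta\ge1$, and then \eqref{ZF} holds with $B=n$. Finally, $1=\Var X_1\le nr\tau^2$ implies $\Delta\le\sqrt n$.
\end{proof}

For $\tau\asymp n^{-1/2}$, bounded degrees and $d$ polynomial in $n$, the rate is $n^{-1/2+o(1)}$, as in the independent case. The scale $r\tau$ is the right one, since $r$ of the summands may be identical.

\subsection{Ferromagnets at every temperature}

The remaining applications use the following form of the theorem.

\begin{corollary}\label{poly}
Let $\xi$ be a random vector in $[-1,1]^n$ and let $0<h\le1$. Assume that $\E e^{z\cdot\xi}\ne0$ for all $z\in\mathbb C^n$ with $\|z\|_\infty<h$. For $1\le i\le d$, let $T_i=\sum_ua_{iu}\xi_u$ with $|a_{iu}|\le1$ and $\Var T_i\ge s^2$. If $T^*$ is Gaussian with the mean and covariance of $T$, then
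\[
 \dR(T,T^*)\le(\log8dn)^{Cm}(hs)^{-1+2^{-m}}.
\]
\end{corollary}

\begin{proof}
Let $X$ be the standardised version of $T$. If $\|v\|_1\le1$, then $v\cdot X$ is an affine function of $\xi$ with coefficients bounded by $1/s$. We may assume $hs\ge1$. Then \eqref{ZF} holds with $\Delta=hs\le n$ and $B=2n$.
\end{proof}

Consider the Ising measure on $\{-1,1\}^n$ with weights
\begin{equation}\label{ising}
 \exp\Bigl(\sum_{u<v}J_{uv}\xi_u\xi_v+\sum_uh_u\xi_u\Bigr),\qquad J_{uv}\ge0,\quad h_u\ge h,
\end{equation}
where $0<h\le1$. By the theorem of \citet{LY}, the partition function does not vanish if all fields have positive real part. So Corollary~\ref{poly} applies. The bound depends on the couplings only through the variances. It holds on every graph and at every temperature, and in particular for the Curie--Weiss model in a field. If $s\asymp\sqrt n$ and $h$ is fixed, any $\exp(n^c)$ linear statistics of the spins are jointly close to Gaussian in the sense of \eqref{dist}.

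\subsection{Last passage percolation in a Gibbsian environment}

Place the spins of \eqref{ising} on an $N\times w$ rectangle, where $2\le w\le N$. Let $P_\xi$ be the maximum of $\sum_{u\in\pi}\xi_u$ over all increasing lattice paths $\pi$ between opposite corners. Let $\xi^*$ be the Gaussian field with the mean and covariance of $\xi$.

\begin{corollary}
Assume that $h_u+\sum_vJ_{uv}\le L$ for all $u$. Then
\[
 \sup_x|\PP(P_\xi\le x)-\PP(P_{\xi^*}\le x)|\le C(h,L)\,(w\log N)^CN^{-1/4}.
\]
\end{corollary}

\begin{proof}
There are $d\le(2N)^w$ paths. Each spin has conditional variance at least $\cosh^{-2}L$ given the others, and the spins are positively correlated by the FKG inequality. So each path sum has variance at least $N\cosh^{-2}L$. Apply Corollary~\ref{poly} with $m=1$.
\end{proof}

\citet{Rollin} obtained such a comparison for locally dependent weights and smooth test functions. Here the interactions may have arbitrary range, and the bound is in Kolmogorov distance. It is informative for $w\le N^c$.

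\subsection{Determinantal measures and constant sums}

A random vector $\xi\in\{0,1\}^n$ is \emph{strongly Rayleigh} if $g(x)=\E\prod_ux_u^{\xi_u}$ has no zeros with all $\Im x_u>0$. Examples are determinantal measures with Hermitian kernel, uniform spanning trees and sampling without replacement; see \citet{BBL}. In the last two examples $\sum_u\xi_u$ is constant.

\begin{corollary}
If $\xi$ is strongly Rayleigh, then the conclusion of Corollary~\ref{poly} holds with $h=1$.
\end{corollary}

\begin{proof}
By \citet[Theorem~4.5]{BBL}, the homogenisation of $g$ has no zeros with all variables in the open upper half-plane. By homogeneity, the same is true for the open right half-plane. Setting the additional variable equal to $1$, we see that $g(e^{z_1},\dots,e^{z_n})\ne0$ for $\|z\|_\infty<\pi/2$.
\end{proof}

\citet{GLP} and \citet{MS} proved multivariate central limit theorems for block counts of such measures. The corollary allows overlapping blocks and signed weights. If the variances are at least a fixed power of $n$, the number of statistics may be exponential in a power of $n$.

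\end{document}
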